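\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Hl}{{\widetilde H}^0_1}
\newcommand{\Hh}{{\widetilde H}^0_2}
\newcommand{\Teff}{T_{\rm eff}}
\newcommand{\Lg}{L_{\rm geom}}

\title{\bf Higgsinos Keep the Darkest White Dwarfs Warm\\
{\large A Probe of Splittings up to 20 MeV at the Local Dark Matter Density}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solar neutrino searches exclude the thermal higgsino when its neutral mass splitting $\delta$ is below about 0.6 MeV. White dwarfs can capture higgsinos at larger splittings, but the tests proposed so far need dark matter densities far above the local one. We show that old white dwarfs of about $1.3\,M_\odot$ remove this requirement. From tree-level $Z$ exchange alone, we derive a lower bound on the power deposited by higgsinos that are captured and then confined inside such a star. It is at least half of the geometric limit for $\delta\le5$ MeV and at least 5\% of it for $\delta\le20$ MeV. At the local density the star therefore cannot cool below about 520 K and 290 K, respectively. A conservative extension of published cooling tracks puts its intrinsic luminosity below these floors within 7 to 9 Gyr. For $\delta\le5$ MeV the blackbody flux density is over 100 times that of a dark-matter-heated neutron star at the same distance, and is within the depth of existing JWST images out to nearly 100 pc. We obtain no exclusion from present data: the best target now known, the companion of PSR J2222$-$0137, is about three times too far away.
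\end{abstract}

\section{Introduction}

A nearly pure higgsino with a mass of 1.1 TeV is among the simplest thermal relics that remain viable. Its $Z$ coupling connects two neutral states split by an energy $\delta$, so it scatters at tree level only when the collision can supply that energy. The fall into a star accelerates dark matter, and stars can therefore test splittings that laboratories cannot. The Sun gives the best present limit, $\delta>566$ keV \cite{PR} (see also \cite{solar}). Larger splittings call for deeper potential wells.

White dwarfs were proposed as dark matter calorimeters in \cite{BF}, and as probes of inelastic dark matter in \cite{MF,Hooper}. Krall and Reece \cite{KR} worked out the higgsino case for a $0.7\,M_\odot$ star and splittings up to a few MeV. They found that nearby white dwarfs would be held at only hundreds of kelvin, did not expect any to have cooled so far, and turned to dwarf galaxies and $\omega$ Cen. Later work also depends on dense environments. Biswas et al.\ \cite{Biswas} reach a few tens of MeV with massive white dwarfs in the globular cluster M4, whose dark matter content has to be assumed. Acevedo \cite{Acevedo} finds sensitivity to higgsinos with $\delta\approx2$--4 MeV from annihilation outside white dwarfs at the Galactic Center, given a cuspy halo and an elastic cross section below about $10^{-53}~{\rm cm}^2$. Neutron stars do work at the local density, and up to $\delta\sim300$ MeV \cite{NS,RTY}, but they are so small that one must be found within roughly 10 pc.

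In this paper we show that the heaviest white dwarfs work at the local density too. They have escape speeds high enough to reach $\delta\approx20$ MeV, they intercept about 150 times more dark matter than a neutron star, and they lose their own heat within the age of the Galactic disk. Their rapid Debye cooling has long been known \cite{Debye}. It appears in modern evolutionary tracks \cite{Camisassa} and has recently been revisited \cite{BG}, and we claim no novelty for it. Adams and Laughlin \cite{AL} noted that annihilations will power white dwarfs in the remote future, and the approach to such a steady state is estimated in an appendix of \cite{ALR}. What is new here, to our knowledge, is that some nearby stars should be in this state today, together with an explicit lower bound on their luminosity. The bound holds at any optical depth, and it does not assume that captured higgsinos thermalize.

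The paper is organized as follows. In \S\ref{sec:higgsino} we collect the particle physics. In \S\ref{sec:capture} we derive the luminosity floor, which is our main result. In \S\ref{sec:cooling} we estimate how long a star takes to cool to it. That estimate rests on stated assumptions about the envelope, but the floor does not depend on it. We discuss observations in \S\ref{sec:obs} and conclude in \S\ref{sec:conclusions}. All of our numbers are evaluated by hand from the formulas shown. We set $\hbar=c=k_B=1$.

\section{Properties of higgsinos}
\label{sec:higgsino}

We take $m_\chi=1.1$ TeV. Gauginos of mass $M_{1,2}$ split the neutral states $\Hl$ and $\Hh$ by $\delta\sim m_Z^2/M_{1,2}$, so the window from 0.6 to 20 MeV corresponds to gaugino masses from about $10^7$ down to $4\times10^5$ GeV. The heavier state decays to $\Hl\gamma$ with $c\tau\approx3\times10^7~{\rm cm}\,({\rm MeV}/\delta)^3$ \cite{KR}. The lighter state annihilates with $\langle\sigma v\rangle\approx10^{-26}~{\rm cm}^3/{\rm s}$.

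On a nucleus of mass $m_A$ with $Z$ protons and $N$ neutrons, the transition $\Hl\leftrightarrow\Hh$ at speed $v$ and momentum transfer $q$ has
\be
\frac{d\sigma}{dq^2}=\frac{G_F^2Q_W^2}{8\pi v^2}F^2(q),\qquad Q_W=N-(1-4s_W^2)Z .
\label{eq:dsigma}
\ee
This is four times the value in \cite{KR}, a correction pointed out in \cite{PR}. With $\mu_A$ the reduced mass, upscattering is allowed for $q_-<q<q_+$, where
\be
q_\pm=\mu_A\left(v\pm\sqrt{v^2-2\delta/\mu_A}\right).
\label{eq:qpm}
\ee
Equivalently, it requires $\delta+q^2/2\mu_A\le qv$. Downscattering requires only $|\delta-q^2/2\mu_A|\le qv$, so its range of $q$ contains the upscattering range.

The loop-level spin-independent elastic cross section is compatible with zero within its uncertainty \cite{CH,PR}. We make no use of elastic scattering.

\section{Capture of higgsinos in ultramassive white dwarfs}
\label{sec:capture}

We treat the star as a Newtonian sphere of nuclei at rest. We work to leading order in $m_A/m_\chi\approx0.014$ and in $u^2/v^2$, where $u$ is the speed at infinity and $v(r)$ is the escape speed. Subscripts $s$ and $c$ denote the surface and the center.

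\subsection{Stellar models}

We use Chandrasekhar's solutions \cite{Chandra} with $Y_e=1/2$ electrons per nucleon. Let $x=p_F/m_e$ and $\gamma=\sqrt{1+x^2}$, so that $n_e=5.87\times10^{29}x^3~{\rm cm}^{-3}$. With $\gamma=\gamma_c\phi$ and $r=\ell\xi$, hydrostatic equilibrium reads
\be
(\xi\phi)''=-\xi\left(\phi^2-\gamma_c^{-2}\right)^{3/2},\qquad \phi(0)=1,\qquad \ell=\frac{3.884\times10^8~{\rm cm}}{\gamma_c}.
\label{eq:chandra}
\ee
It also fixes the escape speed:
\be
v^2(r)=v_s^2+\frac{m_e}{m_u}(\gamma-1),\qquad v_s^2=\frac{2G_NM}{R},
\label{eq:vesc}
\ee
where $m_e/m_u=5.486\times10^{-4}$.

Table \ref{tab:models} gives two models, A and B. Their central densities are close to those of realistic oxygen--neon stars of 1.29 and $1.33\,M_\odot$ \cite{Althaus}. The ideal-gas masses are about 4\% higher because Coulomb and relativistic corrections are omitted, and the product $MR$ is accurate to about 10\%. The profiles follow from the power series of (\ref{eq:chandra}) for $\xi\le1$ and the Numerov recursion with step $1/4$ beyond. They reproduce Chandrasekhar's tabulated radii and masses to better than 0.1\%.

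\begin{table}[h]\centering\small
\begin{tabular}{c|ccccccc}
 & $\gamma_c^2$ & $\rho_c$ (g/cm$^3$) & $R/\ell$ & $R$ (km) & $M/M_\odot$ & $10^3v_s^2$ & $10^3v_c^2$\\\hline
A & 50 & $6.7\times10^8$ & 4.986 & 2739 & 1.346 & 1.451 & 4.782\\
B & 100 & $1.9\times10^9$ & 5.357 & 2081 & 1.394 & 1.979 & 6.916
\end{tabular}

\medskip
\begin{tabular}{c|ccccccccc}
$\xi$ & 0.5 & 1 & 1.5 & 2 & 2.5 & 3 & 3.5 & 4 & 4.5\\\hline
$\gamma$ (A) & 6.795 & 6.076 & 5.143 & 4.202 & 3.365 & 2.666 & 2.101 & 1.648 & 1.285\\
$\gamma$ (B) & 9.604 & 8.571 & 7.234 & 5.886 & 4.685 & 3.682 & 2.867 & 2.212 & 1.685
\end{tabular}
\caption{The two stellar models and their profiles.}
\label{tab:models}
\end{table}

\subsection{Cross section on oxygen}

The cores are about 55\% $^{16}$O by mass \cite{Camisassa}. We take a uniform oxygen fraction of one half and discard all other targets and all nuclear excitations, which would add to the scattering rate. For $^{16}$O, $m_A=14.90$ GeV, $\mu_A=14.70$ GeV and $Q_W=7.39$. We use the closed-shell oscillator form factor, which closely matches the shell-model response of \cite{CS} used in \cite{KR}:
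\be
F=\left(1-\frac y2\right)e^{-y},\qquad y=\frac{q^2}{q_0^2},\qquad q_0=\frac{2}{1.726~{\rm fm}}=228.7~{\rm MeV}.
\ee

We call a collision \emph{hard} if $q>q_0$. Integrating (\ref{eq:dsigma}), the cross section for hard upscattering is
\be
\sigma_h(v)=\frac{\sigma_0}{v^2}\left[I(y_1)-I(y_+)\right],\qquad
I(y)=\int_y^\infty F^2dy'=\frac{2y^2-6y+5}{16}\,e^{-2y}.
\label{eq:sigmah}
\ee
Here $y_\pm=q_\pm^2/q_0^2$, $y_1=\max(1,y_-)$, and $\sigma_0=G_F^2Q_W^2q_0^2/8\pi=6.02\times10^{-39}~{\rm cm}^2$. The term $I(y_+)$ is negligible in the entries we tabulate.

The hard opacity $n_{\rm O}\sigma_h$ increases inward. Indeed, the interval (\ref{eq:qpm}) widens with $v$, and by (\ref{eq:vesc}) the ratio $n_{\rm O}/v^2\propto x^3/v^2$ increases with $\gamma$.

\subsection{Capture rate at finite optical depth}

Let $J$ be the angular momentum per unit mass. Halo particles arrive at a rate $\pi(\rho_\chi/m_\chi)\langle u^{-1}\rangle\,dJ^2$, and they strike the star if $J<Rv_s$ \cite{Gould}. The rest energy that they bring in is
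\be
\Lg=2\pi G_NMR\,\rho_\chi\langle u^{-1}\rangle=
\begin{cases}7.5\times10^{24}~{\rm erg/s}&\text{(A)},\\ 5.9\times10^{24}~{\rm erg/s}&\text{(B)}.\end{cases}
\label{eq:Lgeom}
\ee
We have taken $\rho_\chi=0.4~{\rm GeV/cm^3}$ and a Maxwellian with $v_0=220$ km/s, seen by a star moving at $v_0$. This gives $\langle u^{-1}\rangle={\rm erf}(1)/v_0$. Radiating $\Lg$ requires $\Teff=613$ K for model A and 662 K for model B.

To decide which particles are captured, consider the mechanical energy plus the excitation energy, which is $\delta$ in the state $\Hh$. This total never increases, since every collision or decay gives energy to a nucleus or a photon. Once it is negative, no later downscattering can free the particle.

A hard collision transfers at least $q_0^2/2m_A=1.75$ MeV, so it captures any particle with $u<535$ km/s. The share of the incoming flux below this speed is
\be
1-\frac{{\rm erfc}(z-1)-{\rm erfc}(z+1)}{2\,{\rm erf}(1)}>0.97,\qquad z=\frac{535}{220}.
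\ee
Soft collisions before the first hard one do not spoil the count. They alter the trajectory only at the percent level before themselves causing capture. If they excite the particle, its hard cross section is no smaller, by the remark after (\ref{eq:qpm}).

It remains to bound the probability of a hard collision. Choose any radius $r_*<R$ and write $v_*=v(r_*)$. The product $rv(r)$ is increasing, because $v^2\ge2G_NM(r)/r$. A trajectory therefore enters the sphere $r<r_*$ exactly when $J<r_*v_*$. Such trajectories carry a fraction
\be
{\cal G}=\frac{r_*^2v_*^2}{R^2v_s^2}
\ee
of the geometric flux. The speed is largest at the pericenter $r_p$, so along the path
\be
\left(\frac{dr}{dl}\right)^2=1-\frac{r_p^2v^2(r_p)}{r^2v^2(r)}\le1-\frac{r_p^2}{r^2},\qquad r_p=\frac{J}{v(r_p)}\le\frac{J}{v_*}.
\ee
The path length inside the sphere is thus at least $2\sqrt{r_*^2-r_p^2}\ge2r_*\sqrt{1-j}$, where $j=J^2/r_*^2v_*^2$. Since the opacity increases inward, the hard optical depth is at least $\tau\sqrt{1-j}$, with
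\be
\tau=2r_*n_{\rm O}(r_*)\sigma_h(v_*)=k\,\frac{\xi_*x_*^3}{v_*^2}\left[I(y_1)-I(y_+)\right].
\label{eq:tau}
\ee
The constant is $k=0.02423$ for A and $0.01714$ for B. The flux is uniform in $j$, so the mean probability of a hard collision is at least that for a uniform absorbing sphere,
\be
P(\tau)=\int_0^1dj\left(1-e^{-\tau\sqrt{1-j}}\right)=1-\frac{2}{\tau^2}\left[1-(1+\tau)e^{-\tau}\right].
\label{eq:P}
\ee
At least a fraction $0.97\,{\cal G}P(\tau)$ of the geometric flux is captured.

\subsection{Aftermath of capture: confinement without elastic scattering}
\label{sec:confine}

Capture does not guarantee heating. As Acevedo has stressed \cite{Acevedo}, a particle can fall below the inelastic threshold while its orbit still extends outside the star, and it may then annihilate there. We now identify particles for which this does not happen.

First, suppose that
\be
\delta<\delta_0\equiv\frac{\mu_AG_NM}{2R},
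\ee
which is 5.3 MeV for A and 7.3 MeV for B. Every collision occurs inside the star, so every later orbit has pericenter $r_p=pR$ with $p<1$. Suppose that its apocenter is $aR$ with $a\ge1$. Because the density decreases outward, the potential is at least as deep as that of a uniform sphere, $v^2(r_p)\ge(3-p^2)G_NM/R$. Conservation of energy and angular momentum then gives, for the speed $w_p$ at pericenter,
\be
w_p^2=\frac{v^2(r_p)-v^2(aR)}{1-p^2/a^2}\ge\frac{G_NM}{R}\,\frac{3-p^2-2/a}{1-p^2/a^2}\ge\frac{G_NM}{R}.
\ee
The last step holds because the numerator exceeds the denominator by $(1-1/a)[2-p^2(1+1/a)]\ge0$. Hence $\mu_Aw_p^2/2>\delta$, and the particle can scatter again. Each upscattering has $q\ge\delta/v_c$ and so costs a fixed minimum energy, which means that the sequence ends. It can end only on an orbit that lies wholly inside the star. For $\delta<\delta_0$, \emph{every} captured higgsino is confined.

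For $\delta>\delta_0$ we must follow the angular momentum. The excited state now travels less than a kilometer before it decays, so each excitation and de-excitation amounts to a local loss of energy. Let $\epsilon\le0$ be the orbital energy per unit mass and $w$ the speed. The kicks transverse to the velocity have zero mean. While the particle loses an energy $m_\chi v_s^2/2$, they add a variance of at most $\sum q^2/m_\chi^2\le(m_A/m_\chi)v_s^2$ to the velocity, which we drop at leading order. The longitudinal kicks give $d\ln J=d\ln w=d\epsilon/w^2$. Since $d\epsilon<0$ and $w^2\le v_c^2+2\epsilon$, a particle that arrived with angular momentum $J_0$ obeys
\be
J^2\le J_0^2\left(1+\frac{2\epsilon}{v_c^2}\right),
\label{eq:J}
\ee
wherever the collisions take place.

Now choose $r_*$ deep enough that
\be
v_*^2-v_s^2>\frac{2\delta}{\mu_A},\qquad\text{that is,}\qquad\delta<4.03\,(\gamma_*-1)~{\rm MeV}.
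\label{eq:deep}
\ee
As long as $2\epsilon\ge-v_s^2$, any orbit that passes through $r_*$ is above threshold there. An orbit passes through $r_*$ if $J^2\le r_*^2(v_*^2+2\epsilon)$. The ratio $(v_*^2+2\epsilon)/(v_c^2+2\epsilon)$ increases with $\epsilon$, so by (\ref{eq:J}) it is enough to check this condition at $2\epsilon=-v_s^2$. There it becomes
\be
\frac{J_0^2}{r_*^2v_*^2}\le S\equiv\frac{1-v_s^2/v_*^2}{1-v_s^2/v_c^2}.
\label{eq:S}
\ee
Particles that satisfy (\ref{eq:S}) keep scattering until $2\epsilon<-v_s^2$, after which they cannot reach the surface. The integrand of (\ref{eq:P}) decreases with $j$, so its integral over $j<S$ is at least $SP(\tau)$.

\subsection{Equilibration and the luminosity floor}

Confinement is fast. It takes of order $10^2$--$10^3$ collisions, and the orbital period falls from hours to about a second. The rate is lowest at the end, when the form factor is most suppressed. Even then, (\ref{eq:tau}) evaluated at the speed $\sqrt{v_*^2-v_s^2}$ exceeds $5\times10^{-4}$ for each entry with $\delta>\delta_0$ below. Typical confinement times are far below a year.

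For $N$ particles confined to a volume $V$, the Cauchy--Schwarz inequality gives a depletion rate of at least $\langle\sigma v\rangle N^2/V$. If they are supplied at a rate $C=f\Lg/m_\chi$, annihilation balances capture after a time
\be
t_{\rm eq}\le\sqrt{\frac{V}{C\langle\sigma v\rangle}}\approx\frac{1.4\times10^6~{\rm yr}}{\sqrt f}
\ee
for model A, and sooner for B. We count the full rest energy as heat. The central column density exceeds $10^{16}~{\rm g/cm^2}$, so even the prompt neutrinos are absorbed. We neglect the soft neutrinos from stopped pions and muons.

Collecting these results, the steady-state luminosity of the star obeys
\be
\boxed{\;L\ge f\Lg,\qquad f=0.97\,{\cal G}\,S\,P(\tau).\;}
\label{eq:floor}
\ee
For $\delta<\delta_0$ we may choose any $r_*$ and set $S=1$. Otherwise $r_*$ must satisfy (\ref{eq:deep}), and $S$ is given by (\ref{eq:S}). Lowering $\delta$ can only increase $\tau$ and relax (\ref{eq:deep}), so a bound at one splitting holds at every smaller splitting in our window.

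\begin{table}[h]\centering\small
\begin{tabular}{cc|ccccccc|ccc}
 & $\delta$ (MeV) & $\xi_*$ & $\gamma_*$ & $y_1$ & $\tau$ & $\cal G$ & $S$ & $P$ & $f$ & $\Teff$ (K) & $F_\nu$ (nJy)\\\hline
A & 5 & 3.25 & 2.368 & 1 & 2.99 & 0.645 & 1 & 0.821 & 0.51 & 518 & 216\\
 & 10 & 2.25 & 3.767 & 1 & 7.44 & 0.417 & 0.734 & 0.964 & 0.28 & 446 & 78\\
 & 15 & 1.50 & 5.143 & 1.65 & 1.57 & 0.232 & 0.876 & 0.622 & 0.12 & 361 & 14\\
 & 20 & 1.00 & 6.076 & 2.83 & 1.08 & 0.117 & 0.944 & 0.497 & 0.053 & 294 & 1.8\\\hline
B & 7 & 3.50 & 2.867 & 1 & 3.28 & 0.648 & 1 & 0.844 & 0.53 & 565 & 210\\
 & 10 & 3.00 & 3.682 & 1 & 5.61 & 0.547 & 0.597 & 0.938 & 0.29 & 486 & 82\\
 & 15 & 2.25 & 5.262 & 1.34 & 2.92 & 0.385 & 0.759 & 0.815 & 0.23 & 459 & 55\\
 & 20 & 1.75 & 6.548 & 2.17 & 1.84 & 0.271 & 0.849 & 0.676 & 0.15 & 412 & 25\\
 & 25 & 1.25 & 7.920 & 3.08 & 1.31 & 0.159 & 0.921 & 0.561 & 0.079 & 351 & 6.3
\end{tabular}
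\caption{The floor (\ref{eq:floor}) at the local dark matter density. The last three columns are lower bounds, valid for splittings up to the one listed. $F_\nu$ is the blackbody flux density at $4.44~\mu$m and 10 pc. For $f=1$ it would be 570 nJy (A) or 490 nJy (B).}
\label{tab:floor}
\end{table}

Table \ref{tab:floor} evaluates the bound. The entries with $\delta\ge15$ MeV rely on the second diffraction maximum of the oxygen form factor and carry the largest nuclear uncertainty. Since $P$ is concave and $P(0)=0$, halving $F^2$ would lower $f$ by less than half, and $\Teff$ by less than 16\%.

\section{Cooling to the floor}
\label{sec:cooling}

The floor is useful only if the star's own heat falls below it. Camisassa et al.\ \cite{Camisassa} find that a $1.29\,M_\odot$ oxygen--neon white dwarf reaches $L_1=10^{-5}L_\odot$ after 3.59 Gyr with a hydrogen envelope, and after 2.36 Gyr without one. We continue the slower track through four to five more decades in luminosity, using model A and their envelope masses, $10^{-6}M_\odot$ of hydrogen and $2.1\times10^{-5}M_\odot$ of helium. This is an analytic estimate designed to err on the long side, and not a full evolutionary calculation.

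\subsection{Core temperature}

We divide the envelope at $x_b=0.0125$, where hydrogen has a density of about $2~{\rm g/cm^3}$ and is metallic. Above this level, efficient convection keeps the temperature gradient from exceeding the adiabatic one. The surface gravity is $g=2.38\times10^9~{\rm cm/s^2}$, so for a Rosseland opacity of order $1~{\rm cm^2/g}$ or less the photospheric pressure is at least $10^9~{\rm dyn/cm^2}$. The metallic layer begins about four decades higher in pressure. With the monatomic gradient $d\ln T/d\ln P=2/5$, which exceeds that of molecular or partly ionized hydrogen, we take
\be
T_b\le\Theta\,\Teff,\qquad\Theta=40 .
\label{eq:Theta}
\ee

Below this level, degenerate electrons conduct heat. In cgs units their conductivity is \cite{YU}
\be
\kappa=2.30\times10^9\,\frac{Tx^3}{Z\Lambda\gamma^2}.
\ee
We take the Coulomb logarithm $\Lambda=1$ typical of the liquid; the crystal conducts better. Hydrostatic equilibrium gives $dr=-Y_em_e\,d\gamma/(m_ug)$. The ratio of heat flux to gravity is largest at the surface, because the heat capacity per unit mass increases outward. Integrating the conduction equation therefore gives, again in cgs units,
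\be
T_c^2-T_b^2\le4.29\times10^8\,\frac{\sigma_{\rm SB}\Teff^4}{g}\,K,\qquad K=\int_{x_b}^{7}Y_eZ\Lambda\,\frac{\gamma\,dx}{x^2}.
\ee
The weight of the hydrogen and helium places their base at $x\approx0.25$. They have $Y_eZ=1$, and we use the neon value $Y_eZ=5$ below them. This gives $K=76+28=104$. In terms of $s=\Teff/1227~{\rm K}$, the result is
\be
T_c\le4.9\times10^4~{\rm K}\;s\sqrt{1+s^2},\qquad L=1.21\times10^{26}\,s^4~{\rm erg/s}.
\label{eq:Tc}
\ee
The starting point $L_1$ has $s_1=4.22$ and $T_c\le9\times10^5$ K. The melting temperature is $T_m=1.29\times10^5Z^{5/3}x$ K, so the core is solid throughout the stage that we follow.

\subsection{Thermal energy}

For the crystal we use the phonon model of \cite{Chabrier}, which has two Debye branches at $0.399\,T_p$ and an Einstein branch at $0.899\,T_p$. Here $T_p^2=4\pi\alpha Z^2n_i/m_A$ is the squared ion plasma frequency. The Debye function $D(z)=3z^{-3}\int_0^zt^3dt/(e^t-1)$ obeys $z^2D(z)<2.96$, with the maximum near $z=4.6$. Including the small Einstein term, the energy per ion is below $38\,T^3/T_p^2$. The ratio $n_i/T_p^2$ does not depend on density, so
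\be
U_i\le\frac{38\,Vm_AT_c^3}{4\pi\alpha Z^2}=1.1\times10^{27}\,(T_c/{\rm K})^3~{\rm erg}.
\ee
We have used oxygen throughout. The resulting overestimate for the heavier nuclei covers the thin layer of solid helium.

Each electron carries $\pi^2T^2\gamma/(2m_ex^2)$. The profile in Table \ref{tab:models} gives a mass average $\langle\gamma/x^2\rangle=0.31$, so that
\be
U_e=2.9\times10^{31}\,(T_c/{\rm K})^2~{\rm erg}.
\ee

To each fluid ion we assign an energy $4T_c$, which includes the latent heat. We treat all of the hydrogen as fluid. The base of the helium layer freezes at $T_{\rm He}\approx1.0\times10^5$ K. Since the overlying mass scales as $x^5$ and $T_m$ as $x$, a fraction of at most $(T_c/T_{\rm He})^5$ stays molten below that temperature. Thus
\be
U_{\rm H}\le6.6\times10^{35}\,(T_c/{\rm K})~{\rm erg},\qquad
U_{\rm He}\le3.5\times10^{36}\,(T_c/{\rm K})\,\min\left[1,(T_c/T_{\rm He})^5\right]~{\rm erg}.
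\ee

\subsection{Cooling time}

Without heating, $dU/dt=-L$. Integrating by parts, the time taken to fade from $L_1$ to $L_f$ is
\be
\Delta t=\int_{L_f}^{L_1}\frac{dU}{L}\le\frac{U_1}{L_1}+\int_{L_f}^{L_1}\frac{U}{L}\,d\ln L .
\label{eq:dt}
\ee
In this form an upper bound on $U$ at each $L$ gives an upper bound on $\Delta t$. From (\ref{eq:Tc}),
\be
\frac{U_i+U_e+U_{\rm H}}{L}\le\left[0.034\,\frac{(1+s^2)^{3/2}}{s}+0.018\,\frac{1+s^2}{s^2}+0.0084\,\frac{\sqrt{1+s^2}}{s^3}\right]{\rm Gyr},
\label{eq:UL}
\ee
and $d\ln L=4\,ds/s$, so the integrals are elementary. The bound on $U_{\rm He}/L$ peaks at 0.035 Gyr, where $T_c=T_{\rm He}$. It falls faster than the second power of $s$ on both sides, and so contributes at most 0.14 Gyr.

\begin{table}[h]\centering\small
\begin{tabular}{cc|cccc|c}
$\Teff$ (K) & $L_f/\Lg$ & lattice & electrons & hydrogen & helium & total age\\\hline
400 & 0.18 & 2.57 & 0.54 & 0.37 & 0.14 & 7.2\\
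300 & 0.057 & 2.73 & 0.83 & 0.83 & 0.14 & 8.1\\
250 & 0.028 & 2.85 & 1.11 & 1.40 & 0.14 & 9.1
\end{tabular}
\caption{Contributions to (\ref{eq:dt}) for model A, in Gyr. The total includes the 3.59 Gyr needed to reach $L_1$.}
\label{tab:cool}
\end{table}

Comparing Tables \ref{tab:floor} and \ref{tab:cool}, the intrinsic luminosity is below the higgsino floor by about 7 Gyr for $\delta\le10$ MeV, by 8 Gyr for $\delta\le15$ MeV, and by 9 Gyr for $\delta\le20$ MeV. The oldest disk stars meet all three conditions.

We can check the estimate where it overlaps the published tracks. If (\ref{eq:UL}) is taken as an equality, cooling from $10^{-4.5}$ to $10^{-5}L_\odot$ takes 1.5 Gyr. The detailed calculation gives 0.72 Gyr with hydrogen and 0.09 Gyr without \cite{Camisassa}, so our inputs are indeed pessimistic there. The estimate does not cover strongly magnetized envelopes, or the minority of massive white dwarfs whose cooling is delayed by distillation \cite{Bedard}.

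\section{Observational prospects}
\label{sec:obs}

A neutron star that captures and annihilates all incident dark matter reaches about 2500 K \cite{RTY}. With an apparent radius of 13.4 km it radiates $5\times10^{22}$ erg/s, and its spectrum peaks at 1.7 nJy at 10 pc. The floors in Table \ref{tab:floor} exceed this flux density by a factor of 120 for $\delta\le5$ MeV and 45 for $\delta\le10$ MeV. Model B still exceeds it by a factor of about 15 at 20 MeV.

The JADES Origins Field reaches a $5\sigma$ point-source depth of 2.26 nJy in the JWST filter F444W \cite{JOF}. At that depth the floor is visible out to about 95 pc for $\delta\le5$ MeV and 60 pc for $\delta\le10$ MeV. For model B it is visible to 33 pc at 20 MeV. The corresponding distance for a neutron star is about 10 pc, so at the smaller splittings the accessible volume grows by nearly a factor of a thousand. These distances assume blackbody emission. Collision-induced absorption will move flux between bands, and a real analysis will need model atmospheres and several filters. The bolometric bound (\ref{eq:floor}) is unaffected.

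Suitable stars should exist within this volume. There are 25 luminous candidates above about $1.3\,M_\odot$ within 100 pc \cite{Kilic}, and such stars remain luminous for only about 3 Gyr. A constant birth rate over 10 Gyr implies a similar number older than 7 Gyr. The greater scale height of old stars lowers this to of order ten. They would have to be found dynamically. For example, a $1.3\,M_\odot$ dark companion 100 AU from a visible star at 50 pc is up to $2''$ away from it on the sky, and accelerates it by up to $0.1~{\rm mas/yr^2}$.

One cold ultramassive white dwarf has already been found by its gravity. The unseen companion of PSR J2222$-$0137 was considered in \cite{KR}, using the early mass estimate of $1.05\,M_\odot$ \cite{Kaplan}. Its mass is now measured to be $1.319\pm0.004\,M_\odot$, and its distance is 268 pc \cite{Guo}. For an oxygen--neon core it lies between our two models. Treating it as isolated, we predict a higgsino signal of 0.3 to 0.8 nJy at $4.44~\mu$m for $\delta\le5$ MeV. (Simulations of neutron star binaries find that three-body effects raise the capture rate \cite{BT}.) This is over fifteen times the signal of a neutron star at 100 pc, but still three to eight times below the depth quoted above. Its age is also unknown, so it may not yet have reached the floor.

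An exclusion and a discovery require different things. A single star of this mass observed to be fainter than Table \ref{tab:floor} would exclude higgsinos as the local dark matter up to the corresponding splitting. That conclusion needs no cooling model, since any other source of heat only adds to the luminosity.

A discovery would require ruling out those other sources. Thorium and uranium at solar abundance supply about $3\times10^{23}$ erg/s, which approaches the floor of model A at 20 MeV. Accretion at the full Bondi--Hoyle rate gives $4\pi(G_NM)^3\rho_{\rm gas}/(Rv_{\rm gas}^3)$. This is about $10^{24}$ erg/s in the hot gas of the Local Bubble, taking $0.005$ protons per cm$^3$ and an effective speed $v_{\rm gas}=130$ km/s, but it can exceed $\Lg$ inside interstellar clouds. A convincing signal would be a common floor in several old stars, scaling with $MR$ as in (\ref{eq:Lgeom}) and independent of their gas environments.

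\section{Conclusions and Outlook}
\label{sec:conclusions}

White dwarf heating can test the higgsino without dwarf galaxies, globular clusters or a Galactic cusp. Equation (\ref{eq:floor}) gives a minimum luminosity that follows from tree-level $Z$ exchange and the local dark matter density. It accounts for finite optical depth and for orbits that stall outside the star. For white dwarfs near $1.3\,M_\odot$ the floor is 290--570 K for splittings up to 20--25 MeV, some 35--45 times the present solar limit. Our cooling estimate indicates that the oldest of these stars have already reached it.

The test has yet to be carried out. It needs a dark ultramassive white dwarf located within about 100 pc, or much deeper imaging of PSR J2222$-$0137. On the theoretical side it needs cooling tracks and model atmospheres extended to a few hundred kelvin. With these in hand, infrared photometry of a single star could exclude the thermal higgsino over more than a decade in gaugino mass that lies beyond the reach of the Sun.

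\end{document}
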